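\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eF}{\mathcal{F}}
\newcommand{\eO}{\mathcal{O}}
\newcommand{\eR}{\mathcal{R}}
\newcommand{\eX}{\mathcal{X}}
\newcommand{\eY}{\mathcal{Y}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Dom}{Dom}
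\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Dirac operators on cobordisms: spectral flow across critical levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dirac operator on a compact cobordism induces a Dirac operator $D_t$ on each regular level set of a smooth function $f$. We assume only that at each critical point the Hessian of $f$ is definite on some $2$-plane, which is true of every Morse function in dimension at least $3$. We prove that the family $D_t$ extends continuously, in the gap topology, across all the critical levels, and that its spectral flow is minus the Atiyah-Patodi-Singer index. The metric and the Clifford bundle are arbitrary, and no other signature of the Hessian can be allowed. This solves in all dimensions the problems that Cibotaru and Nicolaescu posed and settled for the pair of pants. We also extend their defect formula to all Morse functions and Clifford bundles on oriented surfaces, with no invertibility assumptions.
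\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,g)$ be a compact Riemann manifold of dimension $N\geq 2$, and let $\hD:C^\infty(E_+)\to C^\infty(E_-)$ be the Dirac operator of a graded Clifford bundle $(E,c,\nabla)$. Fix a smooth function $f:X\to[a,b]$ that has no critical points on the boundary and satisfies $\pa X=f^{-1}(\{a,b\})$. We set
\[
M_t:=f^{-1}(t),\qquad \rho:=|\nabla f|,\qquad M_t^*:=M_t\cap\{\rho>0\},\qquad \bH_t:=L^2(M_t^*,E_+).
\]
Either of the ends $M_a$, $M_b$ may be empty. The hypersurface $M_t^*$ has unit normal $\nu=\nabla f/\rho$ and mean curvature $h=\operatorname{div}\nu$. It carries the symmetric Dirac operator
\begin{equation*}
D_t=\sum_{k=1}^{N-1}c(\nu)c(e_k)\nabla_{e_k}+\frac12h,
\tag{$\dag$}\label{tag: dag}
\end{equation*}
where $(e_k)$ is a local orthonormal frame of $TM_t^*$. If $f$ has no critical points, then $X$ is a cylinder, and the index of the Atiyah-Patodi-Singer problem is given by a spectral flow:
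\begin{equation*}
i_{APS}(\hD)+SF(D_t;\;a\leq t\leq b)=0.
\tag{A}\label{tag: a}
\end{equation*}
This goes back to \cite[\S 7]{APS3}; see \cite{BZ,DR} for recent treatments.

Cibotaru and Nicolaescu \cite{CN} asked what becomes of (\ref{tag: a}) when $f$ has a nondegenerate critical point, say on the level $0$. We paraphrase their problems and keep their numbering.

\medskip
\noindent{\bf Problem 1.} Identify the spaces $\bH_t$ with a fixed Hilbert space.

\smallskip
\noindent{\bf Problem} $\mathbf{2^*}$. Decide whether $D_t$ has Fredholm limits in the gap topology as $t\to0^\pm$. (If there are invertible limits, then the spectral flows over $[a,-\ve]$ and $[\ve,b]$ have limits $SF_-$ and $SF_+$. The existence of $SF_\pm$ is their Problem 2.)

\smallskip
\noindent{\bf Problem 3.} Determine the defect $\delta=i_{APS}(\hD)+SF_-+SF_+$.
\medskip

They solved these problems for the Dolbeault operator on a pair of pants. In that case the limits $D_0^\pm$ exist and are different. When both are invertible, the defect is a difference of reduced eta invariants,
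\begin{equation*}
\delta=\xi(D_0^-)-\xi(D_0^+).
\tag{B}\label{tag: b}
\end{equation*}
We know of no solution in higher dimensions.

In this paper we solve the problems in every dimension, for a class of functions much larger than that of Morse functions. We say that $f$ is \emph{$2$-definite} if at each critical point its Hessian has two nonzero eigenvalues of the same sign. Every Morse function in dimension $N\geq3$ is $2$-definite. So are the Morse-Bott functions whose critical manifolds have codimension at least $3$, and birth-death singularities are allowed when $N\geq4$. The critical set need not be a manifold, and there may be infinitely many critical values.

Our main result, Theorem \ref{th: main}, makes three assertions about a $2$-definite function. First, on \emph{every} level the operator $D_t$ is selfadjoint, with compact resolvent, on the domain
\begin{equation*}
\Dom(D_t)=\bigl\{u\in\bH_t;\;\;D_tu\in\bH_t,\;\;\rho^{-1/2}u\in\bH_t\bigr\}.
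\tag{C}\label{tag: c}
\end{equation*}
Second, the resolvent is norm continuous on the whole of $[a,b]$. Third, (\ref{tag: a}) holds with no correction term. In particular, in dimensions $N\geq3$ the answer to Problems $2^*$ and 3 is
\begin{equation*}
D_0^+=D_0^-=D_0,\qquad\delta=0,
\tag{D}\label{tag: d}
\end{equation*}
whatever the metric, the Clifford bundle and the Morse index.

The only nondegenerate critical points that are not covered are the saddle points of surfaces. For these we prove (\ref{tag: b}) for all Morse functions and Clifford bundles on oriented surfaces, and we remove the invertibility assumptions.

Near a Morse singularity the level sets undergo a conic degeneration. Spectral convergence under such degenerations was studied for $\bar\pa$ on nodal curves in \cite{SS}, and for Laplace and Hodge-de Rham operators in \cite{AT,Ma,Ro}. In general the outcome depends on the small eigenvalues of the link of the cone, and on the null vectors of the noncompact model space. For Dirac operators on singular spaces one often imposes a spectral gap on the link \cite{AG,Ch}. The surgery results in \cite{ADH,Da,DG} rely instead on metrics constructed for the purpose. In our problem the metric is given, and even for a Morse function the models are arbitrary quadrics, whose curvature can have both signs.

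What these models have in common is a reflection symmetry. Each is a double, and the Dirac operator on a closed double is invertible, by Green's formula and unique continuation \cite[Thm.~9.1]{BW}. We turn that argument into a scale invariant Hardy inequality that holds uniformly on all the level sets. The same reflection reverses the grading of $E$. Combined with a cut-and-paste unitary of the kind used by Bunke \cite{Bu} for the relative index theorem, it forces the defect to vanish. The domain (\ref{tag: c}) is an analogue of the distinguished extension of the Dirac-Coulomb operator \cite{Sch}.

The plan is as follows. Section \ref{s: 1} proves the Hardy inequality in a flat model. Section \ref{s: 2} deals with Problem 1 and collects the facts we need about spectral flow and the index. Section \ref{s: 3} contains the main theorem. Section \ref{s: 4} treats surfaces and shows that the hypothesis on the Hessian is sharp.

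We end with our conventions. The bundle $E=E_+\oplus E_-$ is Hermitian, and $c(v)$ is odd and skew-Hermitian with $c(v)^2=-|v|^2$. The connection $\nabla$ is \emph{compatible}, i.e., it is even and Hermitian and $\nabla c=0$. We write $\ii=\sqrt{-1}$, and $L^{k,2}$ is the $L^2$ Sobolev space of order $k$.

\section{A model inequality}
\label{s: 1}

We recall some standard facts about the operator (\ref{tag: dag}), which we regard for now as acting on all of $E$. It is the Dirac operator of the Clifford multiplication $v\mapsto c(\nu)c(v)$ and the connection $\nabla_v-\frac12c(\nu)c(\nabla_v\nu)$. Thus it is the canonical restriction of \cite[\S2]{CN}. The endomorphism $c(\nu)$ is parallel for this connection, so
\begin{equation}
D_t\,c(\nu)=-c(\nu)D_t.
\label{eq: anti}
\end{equation}

Now consider the Euclidean space $\bR^N$, with points $z=(x_1,x_2,y)$, $y\in\bR^{N-2}$. Equip it with a constant Clifford module $\bE$ and the trivial connection. Fix real numbers $\alpha_1,\alpha_2$ with $\alpha_1\alpha_2>0$, and constants $C_2,C_3,\dotsc$. Let $\eF$ be the set of smooth functions
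\begin{equation}
F(z)=\frac12\bigl(\alpha_1x_1^2+\alpha_2x_2^2\bigr)+G(y),\qquad\sup|\nabla^kG|\leq C_k\quad\forall k\geq2.
\label{eq: model}
\end{equation}
For $F\in\eF$ and $t\in\bR$ we set
\[
\rho:=|\nabla F|,\qquad Z:=\{F=t,\;\rho>0\},\qquad\Sigma:=Z\cap\{x_1=0\}.
\]
We denote by $D$ the operator (\ref{tag: dag}) on $Z$, and by $du$ the differential of a function $u:Z\to\bE$.

\begin{proposition}
There is a constant $C$, independent of $F\in\eF$ and $t\in\bR$, such that
\[
\int_Z\bigl(\rho^{-1}|u|^2+\rho|du|^2\bigr)\leq C\int_Z\rho|Du|^2,\qquad\forall u\in C_c^\infty\bigl(Z\cap\{\rho<1\},\bE\bigr).
\]
\label{prop: hardy}
\end{proposition}

The proof rests on two lemmas. The first controls $u$ along $\Sigma$, and the second spreads this control over $Z$.

\begin{lemma}
For every $u\in C_c^\infty(Z,\bE)$ we have
\[
\int_\Sigma|u|^2\leq\|\rho^{1/2}Du\|_{L^2(Z)}\,\|\rho^{-1/2}u\|_{L^2(Z)}.
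\]
\label{lem: trace}
\end{lemma}

\begin{proof}
Let $z\mapsto\bar z$ be the reflection in the hyperplane $\{x_1=0\}$. It preserves $Z$, $\rho$ and $h$, and $\nu(\bar z)=\overline{\nu(z)}$. Set $c_1:=c(\pa_{x_1})$ and
\begin{equation}
(Ru)(z):=c_1u(\bar z).
\label{eq: refl}
\end{equation}
Since $c_1c(\bar v)=-c(v)c_1$ for every vector $v$, the operator $R$ commutes with $D$. By (\ref{eq: anti}), the operator $S:=c(\nu)R$ anticommutes with $D$.

Along $\Sigma$ we have $\pa_{x_1}F=0$. Hence $\pa_{x_1}$ is tangent to $Z$ there, and it is the inner unit normal of $Z_+:=Z\cap\{x_1\geq0\}$. Moreover $Su=c(\nu)c_1u$ on $\Sigma$. Green's formula gives
\[
\int_{Z_+}\Bigl(\langle Du,Su\rangle+\langle u,SDu\rangle\Bigr)=-\int_\Sigma\bigl\langle c(\nu)c_1u,Su\bigr\rangle=-\int_\Sigma|u|^2.
\]
The left-hand side is bounded in absolute value by
\[
\int_{Z_+}\Bigl(|Du(z)|\,|u(\bar z)|+|u(z)|\,|Du(\bar z)|\Bigr)=\int_Z|Du(z)|\,|u(\bar z)|.
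\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

Let $(T_\theta)$ be the circle of orientation preserving linear maps of the $(x_1,x_2)$-plane that preserve $\alpha_1x_1^2+\alpha_2x_2^2$, acting trivially on $y$. This group preserves $F$, and \emph{each of its orbits meets} $\{x_1=0\}$. From $\rho^2=\alpha_1^2x_1^2+\alpha_2^2x_2^2+|\nabla G|^2$ we get
\[
C^{-1}\rho(z)\leq\rho(T_\theta z)\leq C\rho(z),\qquad|T_\theta z-z|\leq C\rho(z).
\]
Choose $\kappa>0$ so that $1/(4\kappa)$ is a Lipschitz constant of $\rho$ for all $F\in\eF$. Write $B(p,r)$ for the open Euclidean ball, and for $p\in Z$ set
\[
B_p:=Z\cap B\bigl(p,\kappa\rho(p)\bigr),\qquad\Omega_p:=Z\cap\bigcup_\theta T_\theta B\bigl(p,2\kappa\rho(p)\bigr).
\]
Then every component of $\Omega_p$ meets $\Sigma$. Moreover, with $C$ depending only on $\eF$,
\begin{equation}
C^{-1}\rho(p)\leq\rho(z)\leq C\rho(p),\qquad|z-p|\leq C\rho(p),\qquad\forall z\in\Omega_p.
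\label{eq: comp}
\end{equation}

\begin{lemma}
For every $\ve>0$ there is a constant $C(\ve)$ such that, for all $F\in\eF$, $t\in\bR$, all $p\in Z$ with $\rho(p)\leq1$, and all $u\in C^\infty(Z,\bE)$,
\[
\int_{B_p}\bigl(\rho^{-1}|u|^2+\rho|du|^2\bigr)\leq\ve\int_{\Omega_p}\rho^{-1}|u|^2+C(\ve)\Bigl(\int_{\Omega_p}\rho|Du|^2+\int_{\Sigma\cap\Omega_p}|u|^2\Bigr).
\]
\label{lem: obs}
\end{lemma}

\begin{proof}
Suppose that this fails for some $\ve$. Then there are $F_j,t_j,p_j,u_j$ for which the left-hand side equals $1$, while
\begin{equation}
\int_{\Omega_{p_j}}\rho_j^{-1}|u_j|^2\leq\frac1\ve,\qquad\int_{\Omega_{p_j}}\rho_j|D_ju_j|^2+\int_{\Sigma_j\cap\Omega_{p_j}}|u_j|^2\to0.
\label{eq: contra}
\end{equation}
The class $\eF$ is preserved by adding constants, by translations in $y$, and by the dilations $F(z)\mapsto r^{-2}F(rz)$ with $0<r\leq1$. A dilation multiplies all the integrals in the lemma by the same factor $r^{2-N}$. We may therefore assume that $t_j=0$, $y(p_j)=0$ and $\rho_j(p_j)=1$.

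Then $p_j$, $G_j(0)$ and $\nabla G_j(0)$ are bounded. Along a subsequence, $p_j\to p$ and $F_j\to F\in\eF$ in $C^\infty_{loc}$, with $F(p)=0$ and $\rho(p)=1$. On compact subsets of $\{\rho>0\}$ the hypersurfaces $Z_j$ are normal graphs over $Z$ that converge smoothly to $Z$. Since $\nu$ is tangent to $\{x_1=0\}$ along $\Sigma$, the graph maps send $\Sigma$ to $\Sigma_j$. We use these maps to regard the $u_j$ as functions on compact subsets of $\Omega_p$.

By (\ref{eq: contra}) and the interior elliptic estimate, $(u_j)$ is bounded in $L^{1,2}_{loc}(\Omega_p)$. A subsequence converges weakly in this space, and strongly in $L^2_{loc}$, to some $u$. The limit satisfies $Du=0$ on $\Omega_p$ and $u=0$ on $\Sigma\cap\Omega_p$.

Because its trace on $\Sigma$ vanishes, the products of $u$ with the indicator functions of $\{x_1>0\}$ and $\{x_1<0\}$ are also weak solutions, hence smooth solutions. Each of them vanishes on a nonempty open subset of every component of $\Omega_p$. A solution of a Dirac equation on a connected manifold that vanishes on a nonempty open set is zero \cite[Thm.~8.2]{BW}. Hence $u=0$.

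Thus $u_j\to0$ and $D_ju_j\to0$ in $L^2_{loc}(\Omega_p)$. For large $j$ the sets $B_{p_j}$ lie over a fixed compact subset of $\Omega_p$. The interior estimate now shows that the left-hand side in the lemma tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: hardy}]
By the Vitali covering lemma there are finitely many points $p_k$ in the support of $u$ such that the sets $B_{p_k}$ cover this support and the balls $B(p_k,\kappa\rho(p_k)/3)$ are disjoint. If $z\in\Omega_{p_k}$, then by (\ref{eq: comp}) the $k$-th ball has radius comparable to $\rho(z)$ and lies within distance $C\rho(z)$ of $z$. Comparing volumes, we see that $z$ belongs to at most $m$ of the sets $\Omega_{p_k}$, where $m$ depends only on $\eF$.

Let $I$ denote the left-hand side in the proposition, and set $I':=\int_Z\rho|Du|^2$. We add up the inequalities of Lemma \ref{lem: obs} with $\ve=1/(2m)$, and then use Lemma \ref{lem: trace}. This yields
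\[
I\leq\frac12I+mC(\ve)\bigl(I'+\sqrt{I\,I'}\,\bigr),
\]
and therefore $I\leq CI'$.
\end{proof}

\section{Spectral flow and the Atiyah-Patodi-Singer index}
\label{s: 2}

By a \emph{cobordism} we mean a collection $\eX=(X,g,E,c,\nabla,f)$ as in the Introduction. A \emph{homotopy} is a family $\eX_s$, $s\in[0,1]$, in which $g,c,\nabla,f$ vary smoothly, while $X$, $[a,b]$ and the graded Hermitian bundle $E$ are fixed. Given a homotopy, we index the level sets, Hilbert spaces and operators by $\lambda=(s,t)\in[0,1]\times[a,b]$. For a single cobordism we simply omit $s$.

On the open set $W:=\{(s,x);\;df_s(x)\neq0\}$ the map $(s,x)\mapsto(s,f_s(x))$ is a submersion with fibers $M_\lambda^*$. Hence $W$ is covered by \emph{product charts}, in which this map is a projection and $E_+$ is unitarily trivialized. A \emph{test section} is a smooth, compactly supported section $\phi$ of $E_+$ over $W$. The restrictions $\phi_\lambda$ of the test sections are dense in $\bH_\lambda$, and their inner products are continuous in $\lambda$.

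\begin{definition}
A \emph{realization} is a family of isometric embeddings $V_\lambda:\bH_\lambda\to\bH$ into a fixed Hilbert space such that $\lambda\mapsto V_\lambda\phi_\lambda$ is continuous for every test section $\phi$. It is a \emph{trivialization} if all the $V_\lambda$ are onto.
\end{definition}

The next result answers Problem 1. Our theorems hold for every realization.

\begin{proposition}
{\rm(a)} Realizations always exist.

\noindent{\rm(b)} If all the $M_\lambda^*$ are nonempty, then trivializations exist.

\noindent{\rm(c)} For a single cobordism, if $f$ is a Morse function with no critical points of index $0$ or $N$, then the gradient flow defines a canonical trivialization.
\label{prop: triv}
\end{proposition}

\begin{proof}
(a) Choose a locally finite family of smooth functions $\chi_k$, compactly supported in product charts, with $\sum\chi_k^2=1$ on $W$. Let $J_k$ be the volume density of the fibers in the $k$-th chart. Set
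\[
V_\lambda u:=\bigl(\chi_kJ_k^{1/2}u\bigr)_k\in\bigoplus_kL^2\bigl(\bR^{N-1},\bC^{\rk E_+}\bigr).
\]

(b) The test sections generate a separable continuous field of infinite dimensional Hilbert spaces. Over a finite dimensional compact space every such field is trivial \cite{DD}.

(c) The stable and unstable manifolds have dimension at most $N-1$ and are transverse to $M_t^*$, so they meet it in a null set. The gradient lines running from $M_a$ to $M_b$ therefore give a diffeomorphism between open subsets of full measure in $M_t^*$ and $M_a$. Parallel transport along these lines, multiplied by the square root of the Jacobian, is a unitary $V_t:\bH_t\to\bH_a$. For a test section $\phi$, the value of $V_t\phi_t$ at almost every point is continuous in $t$, and so is the norm $\|V_t\phi_t\|$. Hence $V_t\phi_t$ is continuous in $L^2$.
\end{proof}

We use the usual notions of convergence in varying Hilbert spaces; see \cite{KS}. Let $\lambda_j\to\lambda$, $u_j\in\bH_{\lambda_j}$ and $u\in\bH_\lambda$. We write $u_j\wto u$ if the norms $\|u_j\|$ are bounded and $\langle u_j,\phi_{\lambda_j}\rangle\to\langle u,\phi_\lambda\rangle$ for all test sections $\phi$. We write $u_j\to u$ if in addition $\|u_j\|\to\|u\|$. Bounded sequences have weakly convergent subsequences. Every $v\in\bH_\lambda$ is the weak limit of a sequence with $\|v_j\|\leq\|v\|$, namely $v_j=V_{\lambda_j}^*V_\lambda v$.

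\begin{definition}
A family of selfadjoint operators $T_\lambda$ on $\bH_\lambda$ is \emph{tame} if
\[
v_j\wto v\quad\Longrightarrow\quad(T_{\lambda_j}+\ii)^{-1}v_j\to(T_\lambda+\ii)^{-1}v.
\]
\end{definition}

\begin{lemma}
Let $(T_\lambda)$ be a tame family.

\noindent{\rm(a)} For every realization, the operators $\eR_\lambda:=V_\lambda(T_\lambda+\ii)^{-1}V_\lambda^*$ are compact and depend norm continuously on $\lambda$. In particular, for every trivialization the family $V_\lambda T_\lambda V_\lambda^{-1}$ is continuous in the gap topology.

\noindent{\rm(b)} Let $(K_\lambda)$ be a uniformly bounded family of selfadjoint operators that maps test sections to test sections. Then $(T_\lambda+K_\lambda)$ is tame.
\label{lem: tame}
\end{lemma}

\begin{proof}
(a) If $w_j\wto w$ in $\bH$, then $V_{\lambda_j}^*w_j\wto V_\lambda^*w$. If $u_j\to u$, then
\[
\limsup\|V_{\lambda_j}u_j-V_\lambda u\|\leq2\|u-\phi_\lambda\|
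\]
for every test section $\phi$, so $V_{\lambda_j}u_j\to V_\lambda u$. Hence $\eR_{\lambda_j}w_j\to\eR_\lambda w$ whenever $w_j\wto w$. Taking $\lambda_j=\lambda$ shows that $\eR_\lambda$ is compact. It follows that $(\eR_{\lambda_j}-\eR_\lambda)w_j\to0$ for every weakly convergent sequence, hence for every bounded sequence.

(b) Let $v_j\wto v$ and $u_j:=(T_{\lambda_j}+K_{\lambda_j}+\ii)^{-1}v_j$. Consider any subsequence along which $u_j\wto u$. Then $K_{\lambda_j}u_j\wto K_\lambda u$, so
\[
u_j=(T_{\lambda_j}+\ii)^{-1}(v_j-K_{\lambda_j}u_j)\to(T_\lambda+\ii)^{-1}(v-K_\lambda u).
\]
Thus the convergence is strong, and $u=(T_\lambda+K_\lambda+\ii)^{-1}v$.
\end{proof}

By part (a), if the endpoints of a bounded interval are not eigenvalues of $T_\lambda$, then the same is true for nearby parameters, and the number of eigenvalues in the interval is locally constant. This is all that Phillips' definition of the spectral flow \cite{Ph} requires. Given a tame path $T_t$, choose a subdivision $(t_k)$ and numbers $\mu_k>0$ such that $\pm\mu_k$ are not eigenvalues for $t\in[t_{k-1},t_k]$. Then
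\[
SF(T_t):=\sum_k\Bigl(\rk\one_{[0,\mu_k)}(T_{t_k})-\rk\one_{[0,\mu_k)}(T_{t_{k-1}})\Bigr).
\]
This integer does not depend on the choices. For a tame family over a rectangle, the spectral flow around the boundary is zero, as one sees by subdividing the rectangle.

We turn to the index. For selfadjoint operators $B_a$ on $\bH_a$ and $B_b$ on $\bH_b$, let $i(\hD;B_a,B_b)$ denote the index of $\hD$ on the domain
\[
\bigl\{u\in L^{1,2}(X,E_+);\;\;\one_{(-\infty,0)}(B_a)\,u|_{M_a}=0,\;\;\one_{[0,\infty)}(B_b)\,u|_{M_b}=0\bigr\}.
\]
We set
\[
i_{APS}(\eX)=i_{APS}(\hD):=i(\hD;D_a,D_b).
\]
This problem is Fredholm. Its cokernel is the kernel of the formal adjoint of $\hD$ on the sections $v\in L^{1,2}(X,E_-)$ for which $c(\nu)v$ satisfies the complementary spectral conditions \cite{BB}. When $D_a$ is invertible, $i_{APS}$ is the index used in \cite{CN}. In general it exceeds that index by $\dim\ker D_a$.

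The following variation formula is standard. We include a proof because we need it for nonlocal perturbations.

\begin{lemma}
Consider a family $(\hD^s,B_a^s,B_b^s)$, $s\in[0,1]$, of one of the following two types.
\begin{enumerate}
\item[(i)] It consists of the operators $\hD,D_a,D_b$ of a homotopy $\eX_s$.
\item[(ii)] The cobordism is fixed, $\hD^s=\hD$, and $B_t^s=D_t+sK_t$ for $t=a,b$, where $K_t$ is bounded and selfadjoint.
\end{enumerate}
Then all the boundary value problems are Fredholm, and
\[
i(\hD^1;B_a^1,B_b^1)-i(\hD^0;B_a^0,B_b^0)=SF(B_a^s)-SF(B_b^s).
\]
\label{lem: var}
\end{lemma}

\begin{proof}
Set $P_\mu^s:=\one_{(-\infty,\mu)}(B_a^s)\oplus\one_{[\mu,\infty)}(B_b^s)$. We claim that $P_\mu^s$ is norm continuous in $s$, as an operator on $L^{1/2,2}(\pa X)$, as long as $\mu$ is not an eigenvalue.

In case (i) we conjugate by the square root of the volume density to fix the inner product. A family of selfadjoint operators $B^s$ with domain $L^{1,2}$ that is continuous as a family of maps $L^{1,2}\to L^2$ has norm continuous bounded transform $B^s(1+(B^s)^2)^{-1/2}$; see \cite[Prop.~2.2]{Le}. So the projections are continuous on $L^2$. They commute with $B^s$, so they are continuous on $L^{1,2}$ as well, and the claim follows by interpolation.

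In case (ii) we have
\[
\one_{[\mu,\infty)}(B^s)-\one_{[\mu,\infty)}(B^{s'})=\frac{s'-s}{2\pi}\int_\bR(B^s-\mu+\ii\zeta)^{-1}K(B^{s'}-\mu+\ii\zeta)^{-1}d\zeta.
\]
As a map $L^2\to L^{1/2,2}$ the integrand has norm $O\bigl((1+|\zeta|)^{-3/2}\bigr)$. This proves the claim. It also shows that $P_\mu^s-P_\mu^0$ is compact on $L^{1/2,2}$, since a change of $\mu$ alters the projections by operators of finite rank.

In both cases, therefore, the operator
\[
L^{1,2}(X)\to L^2(X)\oplus P_\mu^sL^{1/2,2}(\pa X),\qquad u\mapsto\bigl(\hD^su,\,P_\mu^su|_{\pa X}\bigr)
\]
is Fredholm. Its index $i_\mu^s$ is constant on the intervals where $\mu$ is not an eigenvalue. Since the trace map is onto, $i_0^s=i(\hD^s;B_a^s,B_b^s)$. For $\mu>0$ we have
\[
i_\mu^s=i_0^s+\rk\one_{[0,\mu)}(B_b^s)-\rk\one_{[0,\mu)}(B_a^s).
\]
The lemma now follows from the definition of the spectral flow.
\end{proof}

\begin{remark}
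We will construct homotopies as follows. A path of metrics $g_s$ starting at $g$ is covered by the path of Clifford multiplications $c_s=c\circ(g^{-1}g_s)^{1/2}$. Given any smooth family $(g_s,c_s)$ and local orthonormal frames of $TX$, there are local unitary graded frames of $E$, smooth in $s$, in which $c_s$ is constant. Indeed, the Clifford generators and the grading define a unitary representation of a finite group, and such representations are locally rigid. Hence compatible connections exist locally and can be chosen smooth in $s$. They form an affine space, so they can be patched by partitions of unity, with prescribed values at $s=0$ and $s=1$.
\label{rem: def}
\end{remark}

\section{Dirac operators on cobordisms of arbitrary dimension}
\label{s: 3}

From now on $D_t$ has the domain (\ref{tag: c}), where $D_tu$ is understood in the sense of distributions on $M_t^*$. If $t$ is a regular value, this domain is $L^{1,2}(M_t,E_+)$.

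\begin{theorem}
Let $\eX$ be a cobordism whose function $f$ is $2$-definite.

\noindent{\rm(a)} For every $t\in[a,b]$ the operator $D_t$ is selfadjoint and has compact resolvent. There is a constant $C_0$, independent of $t$, such that
\begin{equation}
\|\rho^{-1/2}u\|\leq C_0\|(D_t\pm\ii)u\|,\qquad\forall u\in\Dom(D_t).
\label{eq: unif}
\end{equation}

\noindent{\rm(b)} The family $(D_t)_{t\in[a,b]}$ is tame. Thus its resolvents are norm continuous in every realization, and it is gap continuous in every trivialization.

\noindent{\rm(c)} We have
\[
i_{APS}(\hD)+SF(D_t;\;a\leq t\leq b)=0.
\]
\label{th: main}
\end{theorem}

\begin{proof}
In Steps {\bf A} and {\bf B} we prove (a) and (b), more generally, for the two-parameter family $D_\lambda$ of a homotopy in which every $f_s$ is $2$-definite. The remaining steps prove (c).

\medskip
\noindent{\bf A.} \emph{The estimate on the regular levels.} We call $\lambda=(s,t)$ regular if $t$ is a regular value of $f_s$. We show that (\ref{eq: unif}) holds, with a single constant $C_0$, for all regular $\lambda$.

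Let $p$ be a critical point of $f_{s_0}$. Choose an orthonormal basis of $T_pX$ that diagonalizes the Hessian, ordered so that the first two eigenvalues satisfy $\alpha_1\alpha_2>0$. Apply the Morse lemma with parameters \cite[Lemma C.6.1]{Ho} to the first two variables, treating the other variables and $s$ as parameters. We obtain coordinates $z=(x_1,x_2,y)$ near $p$, depending smoothly on $s$ near $s_0$, in which
\[
f_s=\frac12\bigl(\alpha_1x_1^2+\alpha_2x_2^2\bigr)+G_s(y).
\]
Because the mixed second derivatives vanish at $p$, we can arrange that for $s=s_0$ these coordinates are centered at $p$ and induce the chosen basis. After we cut off $G_s$ away from the origin, all these functions belong to a single class $\eF$ as in (\ref{eq: model}). We trivialize $E$ unitarily near $p$, and we let $D$ be the model operator of Section \ref{s: 1}, with $\bE=E_p$. Note that $D$ and $D_\lambda$ act on the same level set.

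On the set $\{|z|+|s-s_0|<\ve\}$, the metric and the Clifford multiplication differ from those of the model by $O(\ve)$. The same is then true of the unit normals, and of suitable orthonormal frames $(e_k)$ of the level sets. The two versions of $\rho$, and of the volume density, agree up to a factor $1+O(\ve)$. The coefficients of $\nabla$ and of the Levi-Civita connection are bounded. Since $h=\rho^{-1}\sum_k\Hess f(e_k,e_k)$, the two mean curvatures differ by $O(\ve\rho^{-1}+1)$. Finally $\rho=O(\ve)$ on this set, so bounded terms are $O(\ve\rho^{-1})$. Altogether,
\[
|D_\lambda u-Du|\leq C\ve\bigl(|du|+\rho^{-1}|u|\bigr),
\]
with $C$ independent of $\ve$. For small $\ve$ this error is absorbed by the left-hand side in Proposition \ref{prop: hardy}. We conclude that
\[
\|\rho^{-1/2}u\|\leq C\|\rho^{1/2}D_\lambda u\|
\]
for all regular $\lambda$ and all smooth $u$ supported in this set.

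Finitely many such sets cover the compact set $\{\rho=0\}\subset[0,1]\times X$, and $\rho$ is bounded below away from $\{\rho=0\}$. For a smooth function $\chi$ on $[0,1]\times X$, the commutator $[D_\lambda,\chi]$ is bounded by $\sup|d\chi|$. A partition of unity now gives $\|\rho^{-1/2}u\|\leq C(\|D_\lambda u\|+\|u\|)$ for all smooth $u$ on $M_\lambda$. This implies (\ref{eq: unif}) for regular $\lambda$.

\medskip
\noindent{\bf B.} \emph{Passing to the critical levels.} We first check that every $D_\lambda$ is symmetric. Let $\chi_\ve:=\chi(\rho/\ve)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $\chi_\ve$ has compact support in $M_\lambda^*$, and $|d\chi_\ve|\leq C\rho^{-1}$ because $\rho$ is Lipschitz. If $u,v\in\Dom(D_\lambda)\subset L^{1,2}_{loc}$, then
\[
\bigl|\langle\chi_\ve D_\lambda u,v\rangle-\langle\chi_\ve u,D_\lambda v\rangle\bigr|\leq C\int_{M_\lambda^*\cap\{\rho\leq2\ve\}}\rho^{-1}|u|\,|v|.
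\]
The right-hand side tends to $0$ with $\ve$, which proves the symmetry.

Call $\lambda$ \emph{good} if $D_\lambda$ is selfadjoint and satisfies (\ref{eq: unif}) with the constant $C_0$ of Step {\bf A}. Let $\lambda_j\to\lambda$, with all $\lambda_j$ good. Let $v_j\wto v$, and set $u_j:=(D_{\lambda_j}\pm\ii)^{-1}v_j$.

In each product chart the coefficients of $D_{\lambda_j}$ converge smoothly to those of $D_\lambda$, so $(u_j)$ is bounded in $L^{1,2}_{loc}$. By Rellich's lemma and a diagonal argument, a subsequence converges in $L^2_{loc}$, in all the charts, to a section $u$ over $M_\lambda^*$. It satisfies
\[
(D_\lambda\pm\ii)u=v,\qquad\|\rho^{-1/2}u\|\leq C_0\sup_j\|v_j\|.
\]
In particular $u\in\Dom(D_\lambda)$. No mass is lost near the critical set, because
\[
\int_{\{\rho\leq\ve\}}|u_j|^2\leq\ve\,C_0^2\,\|v_j\|^2.
\]
Hence $u_j\to u$ along the subsequence. Since $D_\lambda$ is symmetric, $u$ is determined by $v$, so the whole sequence converges.

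Every $v\in\bH_\lambda$ is the weak limit of a sequence with $\|v_j\|\leq\|v\|$. Thus both operators $D_\lambda\pm\ii$ are onto and (\ref{eq: unif}) holds, i.e., $\lambda$ is good. So the good parameters form a closed set. This set contains the regular parameters, which are dense by Sard's theorem. Therefore all parameters are good, and the convergence we have just proved says that $(D_\lambda)$ is tame. Lemma \ref{lem: tame}(a) completes the proof of (a) and (b).

\medskip
\noindent{\bf C.} \emph{Formal properties of the defect.} For a $2$-definite cobordism we set
\[
\delta(\eX):=i_{APS}(\eX)+SF(D_t;\;a\leq t\leq b).
\]
This integer is additive under disjoint unions, and it is unchanged by increasing affine reparametrizations of $f$. It is invariant under $2$-definite homotopies. Indeed, by Step {\bf B} the spectral flow of $D_{(s,t)}$ around the boundary of $[0,1]\times[a,b]$ vanishes, so the change in the spectral flow cancels the change in the index given by Lemma \ref{lem: var}.

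Let $\overline{\eX}$ be obtained from $\eX$ by exchanging $E_+$ and $E_-$, and set $k_t:=\dim\ker D_t$. By (\ref{eq: anti}), the level operators of $\overline{\eX}$ are conjugate under $c(\nu)$ to $-D_t$. The definition of the spectral flow and the description of the cokernel give
\[
SF(-D_t)=-SF(D_t)+k_b-k_a,\qquad i_{APS}(\overline{\eX})=-i_{APS}(\eX)-k_b+k_a.
\]
Hence
\begin{equation}
\delta(\overline{\eX})=-\delta(\eX).
\label{eq: odd}
\end{equation}

If $f$ has no critical points, then $\delta(\eX)=0$. This is the classical case, and we recall the argument. Identify $X$ with $[a,b]\times M_a$, and $E$ with the pullback of $E|_{M_a}$. Evaluating $g$ and $c$ at $(a+s(t-a),x)$ deforms them to data independent of $t$. By Remark \ref{rem: def} we can deform further to a product. There $D_t=D_a$ and $\hD=c(\nu)(\pa_t-D_a)$. The spectral flow vanishes. On each eigenspace of $D_a$ the boundary value problem is an ordinary differential equation with zero data at exactly one end, and the same is true of the adjoint problem. So the index vanishes too.

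\medskip
\noindent{\bf D.} \emph{Reduction to a flat Morse singularity.} Being $2$-definite is an open condition in the $C^2$ topology. Hence a linear homotopy of $2$-definite functions joins $f$ to a nearby Morse function that equals $f$ near $\pa X$. We may thus assume that $f$ is Morse, and we argue by induction on the number of critical points.

Let $p$ be a critical point with the largest critical value, which we take to be $0$. Choose coordinates $z$ near $p$ in which $f=\sum_k\pm z_k^2$. By Remark \ref{rem: def} we may assume that on a ball $\eO=\{|z|<4r\}$, contained in the interior of $X$, the metric is Euclidean, $E$ is trivial, $c$ is constant and $\nabla$ is the trivial connection.

Choose a radial function $\chi\geq0$, supported in $\{|z|<r\}$ and equal to $1$ near $0$. For small $\tau>0$ the function $f':=f+2\tau\chi$ has the same critical points as $f$, and $f'(p)=2\tau$. We obtain two cobordisms over $[a,\tau]$:
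\[
\eX_1=\bigl(X_1:=\{f\leq\tau\},\,f\bigr),\qquad\eX_2=\bigl(X_2:=\{f'\leq\tau\},\,f'\bigr).
\]
There are no critical values of $f$ in $[\tau,b]$. Hence the sets $\{f\leq b'\}$, $b'\in[\tau,b]$, are isotopic, and after affine reparametrizations of $f$ they form a homotopy. So $\delta(\eX)=\delta(\eX_1)$. Since $p\notin X_2$, the induction hypothesis gives $\delta(\eX_2)=0$. In view of (\ref{eq: odd}), it remains to prove that
\begin{equation}
\delta(\eY)=0,\qquad\text{where }\eY:=\eX_1\sqcup\overline{\eX_2}.
\label{eq: goal}
\end{equation}

\medskip
\noindent{\bf E.} \emph{The reflection.} A section of the full Clifford bundle of $\eY$ is a pair $(u_1,u_2)$, where $u_k$ is a section of $E$ over $X_k$. It is even when $u_1$ has values in $E_+$ and $u_2$ has values in $E_-$. Let $\Gamma=\pm1$ on $E_\pm$, and let $R$ be the operator (\ref{eq: refl}) for the reflection in $\{z_1=0\}$. Define
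\[
\begin{aligned}
Q(u_1,u_2)&:=(\Gamma Ru_1,\Gamma Ru_2)&&\text{over }\eO,\\
Q'(u_1,u_2)&:=(u_2,u_1)&&\text{over the complement of }\{|z|\leq r\}.
\end{aligned}
\]
The first definition makes sense because $f$ and $f'$ are even in $z_1$ on $\eO$. The second makes sense because $f=f'$ outside $\{|z|\leq r\}$.

We have $R^2=-1$, and $R$ anticommutes with $\Gamma$, with $c(\nu)$ and with the flat Dirac operator. It follows that $Q$ and $Q'$ are unitary involutions that are odd for the grading of $\eY$. They preserve the levels and $\rho$. They commute with the full Dirac operator of $\eY$, with the operators (\ref{tag: dag}), with radial functions, and with each other where both are defined.

Choose a smooth real function $\beta$ on $X$, radial on $\eO$, that equals $0$ on $\{|z|\leq2r\}$ and $\pi/2$ outside $\{|z|<3r\}$. Then
\[
U:=(\cos\beta)\,Q+\ii(\sin\beta)\,Q'
\]
is globally defined and odd. It is unitary on $L^2$ of the total space and on $L^2$ of each level set. Both $U$ and $U^{-1}$ preserve $L^{1,2}$, the test sections and the domains (\ref{tag: c}).

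Being odd, $U$ maps the even sections of $\eY$ to the even sections of $\overline{\eY}$. Its commutators with the Dirac operators come only from $d\beta$. Therefore
\[
U^{-1}\hD^{\overline{\eY}}U=\hD^{\eY}+\widehat K,\qquad U^{-1}D_t^{\overline{\eY}}U=D_t^{\eY}+K_t.
\]
Here $\widehat K$ is bounded on $L^2$. The operators $K_t$ are selfadjoint and uniformly bounded, and they map test sections to test sections. As a map $L^{1,2}\to L^2$ the operator $\widehat K$ is compact, so it does not affect the index. Hence
\[
\delta(\overline{\eY})=i\bigl(\hD^\eY;D_a^\eY+K_a,D_\tau^\eY+K_\tau\bigr)+SF\bigl(D_t^\eY+K_t;\;a\leq t\leq\tau\bigr).
\]
By Lemma \ref{lem: tame}(b), the family $D_t^\eY+sK_t$ is tame over $[0,1]\times[a,\tau]$, so its spectral flow around the boundary vanishes. Together with Lemma \ref{lem: var}(ii), this shows that the right-hand side equals $\delta(\eY)$. Thus $\delta(\overline{\eY})=\delta(\eY)$, and (\ref{eq: goal}) follows from (\ref{eq: odd}).
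\end{proof}

Suppose that $N\geq3$ and that $f$ is Morse, with $0$ as its only critical value. Part (b) says that both one-sided limits of $D_t$ equal $D_0$. If $D_0$ is invertible, then so is $D_t$ for small $|t|$, and $SF_-+SF_+$ is the spectral flow over $[a,b]$. This proves (\ref{tag: d}). If $D_0$ has a kernel, then (\ref{tag: d}) holds with $SF_\pm$ defined as the spectral flows over the closed intervals $[a,0]$ and $[0,b]$.

The theorem also applies when both ends of the cobordism are empty.

\begin{corollary}
If $X$ is closed and $f:X\to\bR$ is $2$-definite, then
\[
\ind\hD=-SF(D_t;\;t\in\bR)\qquad\text{and}\qquad\sum_{t\in\bR}\dim\ker D_t\geq|\ind\hD|.
\]
In particular, on a closed Riemannian spin manifold with nonzero $\widehat A$-genus, every Morse function has a level set, possibly singular, that carries a nonzero harmonic spinor in the domain {\rm(\ref{tag: c})}.
\end{corollary}

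\begin{proof}
Apply the theorem with $a<\min f$ and $b>\max f$. If the sum is finite, then only finitely many $D_t$ have a kernel. Each of them contributes at most $\dim\ker D_t$, in absolute value, to the spectral flow.
\end{proof}

\begin{remark}
We do not claim that $D_t$ is essentially selfadjoint on $C_c^\infty(M_t^*)$. The proof shows that, whatever other extensions may exist, the nearby regular levels select (\ref{tag: c}) from both sides. For this reason no eta invariant of a singular level is needed, and we do not construct one.
\end{remark}

\section{The saddle points of surfaces}
\label{s: 4}

Let $X$ be an oriented surface, let $f$ be any Morse function, and let $g$ and $E$ be arbitrary. The argument below is that of \cite{CN}, rephrased in terms of holonomy so that it applies to bundles of any rank and allows kernels.

Let $e$ be the unit tangent to the level curves such that $(\nu,e)$ is a positive frame. The endomorphism $J=c(\nu)c(e)$ is Clifford multiplication by the area element. It is therefore parallel on all of $X$, and $J^2=-1$. We have
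\[
D_t=J\widetilde\nabla_e,\qquad\widetilde\nabla_e:=\nabla_e-\frac12hJ,
\]
and $\widetilde\nabla$ is a Hermitian connection on $E_+|_{M_t^*}$.

Let $t_1<\dots<t_m$ be the critical values, and set $t_0=a$, $t_{m+1}=b$. As $t\to t_k^\pm$, each component of $M_t$ either shrinks to a local extremum or converges to a closed piecewise smooth curve whose corners are at saddle points. Together these curves traverse $M_{t_k}^*$ exactly once. We define $D_{t_k}^\pm$ to be the operator (\ref{tag: dag}) acting on the sections that are piecewise $L^{1,2}$ along these curves, are continuous away from the corners, and satisfy
\begin{equation}
u_{\rm out}=\exp(J\vartheta/2)\,u_{\rm in}
\label{eq: corner}
\end{equation}
at each corner. Here $\vartheta\in(-\pi,\pi)$ is the turning angle of the corner. For the Dolbeault operator on a pair of pants these are the limit operators of \cite[\S3]{CN}. At the two ends we put $D_{t_0}^+=D_a$ and $D_{t_{m+1}}^-=D_b$. As usual, $\xi=\frac12(\dim\ker+\eta(0))$.

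\begin{theorem}
{\rm(a)} The family $D_t$, $t_k<t<t_{k+1}$, completed by $D_{t_k}^+$ and $D_{t_{k+1}}^-$, is tame on $[t_k,t_{k+1}]$.

\noindent{\rm(b)} The operators $D_{t_k}^\pm$ have well defined eta invariants. If $SF_k$ denotes the spectral flow of the family in {\rm(a)}, then
\[
i_{APS}(\hD)+\sum_{k=0}^mSF_k=\sum_{k=1}^m\Bigl(\xi(D_{t_k}^-)-\xi(D_{t_k}^+)\Bigr).
\]
\label{th: surf}
\end{theorem}

\begin{proof}
The bundle $E$ is the sum of two parallel Clifford subbundles, on whose even parts $J=-\ii$ and $J=\ii$ respectively. Reversing the orientation exchanges the two cases and leaves the operators unchanged. So we may assume that $J=-\ii$ on $E_+$.

Consider a component of $M_t$, of length $L$, with a base point. Let $T$ be the holonomy of $\widetilde\nabla$ around it. Parallel transport and rescaled arclength identify $D_t$, on this component, with
\begin{equation}
-\frac{\ii}{L}\frac{d}{d\sigma}\quad\text{on }[0,1],\qquad w(0)=Tw(1).
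\label{eq: hol}
\end{equation}
Write the eigenvalues of $T$ as $\exp(-2\pi\ii\omega_l)$. The spectrum of (\ref{eq: hol}) is the union of the progressions $\frac{2\pi}{L}(\omega_l+\bZ)$. The value $\zeta(0,x)=\frac12-x$ of the Hurwitz zeta function then gives, as in \cite[\S1]{CN},
\begin{equation}
\xi=\sum_l\Bigl(\frac12-\omega_l+\lfloor\omega_l\rfloor\Bigr).
\label{eq: xi}
\end{equation}
Along a path of such operators we can choose the $\omega_l$ continuously, and the spectral flow is the increment of $\sum_l\lfloor\omega_l\rfloor$. The same description applies to $D_{t_k}^\pm$, if we include the factors (\ref{eq: corner}) in the parallel transport.

Near a critical point, let $\theta$ be the angle that $\nu$ makes with a smooth unit vector field. Along a level curve we have $h=d\theta(e)+O(1)$. So the parallel transport of $\widetilde\nabla$ along a short arc equals $\exp(J\Delta\theta/2)$, up to an error of the order of the length of the arc. There are two cases as $t\to t_k^\pm$.

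On a component that shrinks to a point, $L\to0$ and $\Delta\theta=\pm2\pi$, so $T\to-1$. The norm of the resolvent and the invariant $\xi$ both tend to $0$.

On any other component we choose base points that converge to a regular point. Then $L$ and $T$ converge to the length and the holonomy of the limit curve. The identifications with (\ref{eq: hol}) converge locally uniformly away from the corners, so they form a trivialization. The resolvent of (\ref{eq: hol}) is an integral operator whose kernel depends continuously, in $L^2$, on $(L,T)$. This proves (a).

To prove (b) we use the index theorem for metrics that are not cylindrical near the boundary \cite{Gil,Gr}; see also \cite[\S2]{CN}. In dimension two it has no local boundary term, and with our convention for $i_{APS}$ it reads
\begin{equation}
i_{APS}(\hD)=\int_X\Theta-\xi(D_b)+\xi(D_a),
\label{eq: aps}
\end{equation}
where $\Theta=c_1(E_+,\nabla)+\frac12(\rk E_+)\,c_1(TX,g)$ is a smooth $2$-form. Let $t_k<t'<t''<t_{k+1}$. Applying (\ref{eq: aps}) and (\ref{tag: a}) to $f^{-1}([t',t''])$, we get
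\[
\int_{f^{-1}([t',t''])}\Theta=\xi(D_{t''})-\xi(D_{t'})-SF(D_t;\;t'\leq t\leq t'').
\]
By (\ref{eq: xi}), the integer parts cancel on the right-hand side. We may therefore let $t'\to t_k$ and $t''\to t_{k+1}$, whether or not the limit operators are invertible. We obtain
\[
\int_{f^{-1}([t_k,t_{k+1}])}\Theta=\xi(D_{t_{k+1}}^-)-\xi(D_{t_k}^+)-SF_k.
\]
Summing over $k$ and substituting in (\ref{eq: aps}) proves (b).
\end{proof}

Let $n_+$ and $n_-$ denote the numbers of positive and negative eigenvalues of the Hessian. Theorem \ref{th: main} assumes that $\max(n_+,n_-)\geq2$ at every critical point. None of the four remaining signatures can be allowed.

\begin{proposition}
Let $N\geq2$ and $n_+,n_-\in\{0,1\}$. There is an $N$-dimensional cobordism all of whose critical points lie on the level $0$ and have signature $(n_+,n_-)$, and for which the family $(D_t)_{t\neq0}$ has no tame extension across $t=0$.
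\end{proposition}

\begin{proof}
Let $\mathbb{T}^k$ denote a flat torus. If $n_++n_-\leq1$, take $X=[-1,1]\times\mathbb{T}^{N-1}$ with a constant Clifford module. Let $f:X\to[-1,1]$ be $x^2$, $-x^2$ or $x^4$, where $x$ is the first coordinate. On one side of $0$ the levels are empty. On the other side $D_t$ annihilates the constants. So the norm of the resolvent jumps from $0$ to $1$.

If $n_+=n_-=1$, take the product of a pair of pants $P$ with $\mathbb{T}^{N-2}$, and pull back $f$ from $P$. Let $E$ be the graded tensor product of the Dolbeault bundle of $P$ with $\Lambda^\bullet\bC^{N-2}$. On the sections of $\Lambda^{0,0}T^*P\otimes\Lambda^0\bC^{N-2}$ that are constant along the torus, $D_t$ acts as the level operator of $P$. The limits $D_0^\pm$ for $P$ are different, because their conditions (\ref{eq: corner}) match the four branches at the saddle point in different pairs. Hence, for some test section $\phi$, the two one-sided limits of $(D_t+\ii)^{-1}\phi_t$ are different.
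\end{proof}

\end{document}
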